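\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}

\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Cat}{Cat}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\title{An elementary proof of the logical limit law\\ for $231$-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Albert, Bouvel, F\'eray and Noy: the probability that a uniform $231$-avoiding permutation of size $n$ has a given first-order property converges as $n$ grows. We also recover their two refinements: (i) when the limit is $0$, the decay is exponential; (ii) the limits form a dense subset of $[0,1]$. Marking a leaf of the associated binary tree turns the permutation into a word, and a first-order property is then typically decided by the two ends of this word. The proof uses only Ehrenfeucht--Fra\"iss\'e games and elementary counting.
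\end{abstract}

\section{Introduction}

\subsection{Background}

A sequence of random finite structures obeys a \emph{logical limit law} if the probability of every first-order sentence converges. Here the structures are permutations, viewed as sets of points ordered in two ways, by position and by value. This is the Theory Of Two Orders studied by \cite{ABF}. It can express, for instance, that a given pattern occurs, or that the last entry is the largest.

Uniform permutations do not obey a logical limit law \citep{FoyWoods}, but several permutation classes do. The law was proved for layered permutations by \cite{BK}, for $231$-avoiding permutations by \cite{ABFN}, and for $321$-avoiding permutations by \cite{Ozdemir}. Recently, \cite{MR} obtained it for all small classes, that is, those of growth rate below $\kappa\approx 2.205$, and \cite{FMRS} studied the limiting probabilities in these classes. The last two papers do not cover $231$-avoiding permutations, whose growth rate is $4$.

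\subsection{Main result}

A permutation $\sigma$ \emph{avoids $231$} if there are no indices $i<j<l$ with $\sigma(l)<\sigma(i)<\sigma(j)$. We write $\Av(231)$ for the set of such permutations and $\Av_n(231)$ for those of size $n$. Our purpose is to give an elementary proof of the following result.

\begin{theorem}[\citealp{ABFN}]
\label{thm:main}
Let $\sigma_n$ be uniformly distributed on $\Av_n(231)$. For every first-order sentence $\Psi$, the limit $p(\Psi)=\lim_{n\to\infty}\PP(\sigma_n\models\Psi)$ exists. Furthermore:
\begin{enumerate}
\item if $p(\Psi)=0$, then $\PP(\sigma_n\models\Psi)=O(\eps^n)$ for some $\eps=\eps(\Psi)<1$;
\item the numbers $p(\Psi)$ form a dense subset of $[0,1]$.
\end{enumerate}
\end{theorem}

The original proof, which is the only one we know of, follows a method of \cite{Woods}. It introduces one generating series for each logical type, studies the dependency graph and the Jacobian matrix of the resulting system, and concludes with the implicit function theorem, Pringsheim's theorem and the analytic Drmota--Lalley--Woods theorem. Item 2 is derived from a theorem of Kakeya on subsums of series.

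We need none of these tools, and no system of equations. A $231$-avoiding permutation of size $n$ is a binary tree with $n+1$ leaves, so marking a leaf preserves the uniform distribution. The path from the root to the marked leaf spells a word. Three observations then give the limit law.
\begin{itemize}
\item The first and last letters of this random word are asymptotically independent and identically distributed (Lemma~\ref{lem:word}).
\item For each quantifier depth, there is a word $e$ such that sentences of that depth cannot see what is written between two occurrences of $e$ (Lemma~\ref{lem:erase}).
\item An infinite sequence of independent letters almost surely contains $e$.
\end{itemize}
The argument also gives a formula for $p(\Psi)$, see~\eqref{eq:limit}, and both refinements follow quickly.

\medskip
\noindent\emph{Where the ingredients come from.}
Part (a) of Lemma~\ref{lem:game} is the composition lemma of \citet[Lemma~4]{ABFN}, which we reprove, and the events used for item 2 are iterated versions of theirs. Reading a tree along a marked branch is standard in the theory of tree automata and in the study of local limits; see \cite{Aldous}, and \cite{Borga} for $231$-avoiding permutations. Limit laws for words with independent letters are classical \citep{Lynch}, as is the aperiodicity of first-order logic on words \citep{MP}, of which Lemma~\ref{lem:game}(b) is a variant. Lemma~\ref{lem:erase} is a well-known property of the minimal ideal of a finite aperiodic monoid; for the use of such ideals in computing densities of languages, see \citet[Chapter~13]{BPR} and \cite{BGP}. Finally, our proof of item~1 is close to the work of \cite{ES}, who show that a regular tree language has density $0$ exactly when it has a forbidden subtree. Our contribution is to notice that marking a leaf makes the arguments for words sufficient for all of Theorem~\ref{thm:main}.

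\section{Preliminaries}

\subsection{First-order sentences and logical types}

We identify a permutation $\sigma$ with its set of points $(i,\sigma(i))$, equipped with the orders $<_P$ and $<_V$ given by the first and second coordinates. First-order formulas are built from $x=y$, $x<_P y$ and $x<_V y$ by Boolean connectives and quantification over points. A \emph{sentence} is a formula without free variables, and $\sigma\models\Psi$ means that the sentence $\Psi$ is true in $\sigma$. The empty permutation $\varnothing$ is allowed.

The \emph{quantifier depth} of a sentence is the length of its longest chain of nested quantifiers. We write $\sigma\equiv_k\sigma'$ if $\sigma$ and $\sigma'$ satisfy the same sentences of depth at most $k$. The classes of $\equiv_k$ are the \emph{logical types} of order $k$.

\subsection{Ehrenfeucht--Fra\"iss\'e games}

The $k$-round game is played on two permutations, or on two linear orders. In each round, Spoiler picks an element of either structure, and Duplicator must answer with an element of the other. Duplicator wins if, after every round, the pairs chosen so far define an isomorphism between the substructures that they induce. We use three textbook facts; see \citet[Chapter~3]{Libkin}.

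\begin{proposition}
\label{prop:EF}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] There are finitely many logical types of order $k$.
\item[(ii)] We have $\sigma\equiv_k\sigma'$ exactly when Duplicator can win the $k$-round game on $\sigma$ and $\sigma'$.
\item[(iii)] Duplicator can win the $k$-round game on any two finite linear orders having at least $2^k$ elements each.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}

Let $\cC=\Av(231)$. In a nonempty element of $\cC$, the entries to the left of the maximum are smaller than those to its right. If $\tau$ and $\pi$ are the patterns formed by these two groups of entries, the permutation is written $\tau\oplus(1\ominus\pi)$. The map $(\tau,\pi)\mapsto\tau\oplus(1\ominus\pi)$ is the usual bijection from $\cC^2$ to $\cC\setminus\{\varnothing\}$.

We therefore identify $\cC$ with the set of plane binary trees: $\varnothing$ is a single leaf, and $\tau\oplus(1\ominus\pi)$ is a root with $\tau$ attached on its left and $\pi$ on its right. A permutation $\sigma$ of size $|\sigma|=n$ has $n$ internal nodes and $n+1$ leaves, and there are $\Cat_n=\frac1{n+1}\binom{2n}{n}$ of them. All we need to know about Catalan numbers is that
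\begin{equation}
\label{eq:catalan}
\frac{\Cat_{n-1}}{\Cat_n}=\frac{n+1}{4n-2}\longrightarrow\frac14
\qquad\text{and}\qquad
\sum_{\sigma\in\cC}4^{-|\sigma|}=\sum_{n\ge0}\Cat_n4^{-n}=2.
\end{equation}

\subsection{From permutations to words}
\label{sec:words}

Let $\cA$ be the infinite alphabet with two letters $L_\rho$ and $R_\rho$ for each $\rho\in\cC$, both of \emph{size} $|\rho|+1$. Letters act on $\cC$ by
\[
L_\rho[\sigma]=\sigma\oplus(1\ominus\rho),\qquad R_\rho[\sigma]=\rho\oplus(1\ominus\sigma);
\]
see Fig.~\ref{fig:frames}. Let $\cA^*$ be the set of finite words, the empty word included. For $w=a_1\cdots a_r$ in $\cA^*$, we put $w[\sigma]=a_1[a_2[\cdots a_r[\sigma]\cdots]]$ and $|w|=|a_1|+\dots+|a_r|$. Thus the size $|w|$ is not the number of letters of $w$, but the number of points that $w$ adds to $\sigma$. By~\eqref{eq:catalan},
\begin{equation}
\label{eq:letters}
\sum_{a\in\cA}4^{-|a|}=2\sum_{\rho\in\cC}4^{-|\rho|-1}=1.
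\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\draw[fill=gray!25] (0,0) rectangle (1,1);
\node at (0.5,0.5) {$\sigma$};
\fill (1.2,2.2) circle (0.07);
\draw (1.4,1) rectangle (2.4,2);
\node at (1.9,1.5) {$\rho$};
\node at (1.2,-0.5) {$L_\rho[\sigma]$};
\end{scope}
\begin{scope}[xshift=4.2cm]
\draw (0,0) rectangle (1,1);
\node at (0.5,0.5) {$\rho$};
\fill (1.2,2.2) circle (0.07);
\draw[fill=gray!25] (1.4,1) rectangle (2.4,2);
\node at (1.9,1.5) {$\sigma$};
\node at (1.2,-0.5) {$R_\rho[\sigma]$};
\end{scope}
\begin{scope}[xshift=8.4cm]
\draw (0,0) rectangle (2.4,2.4);
\draw (0.3,0.3) rectangle (2.1,2.1);
\draw (0.6,0.6) rectangle (1.8,1.8);
\draw[fill=gray!25] (0.9,0.9) rectangle (1.5,1.5);
\node at (1.2,1.2) {$\sigma$};
\node at (0.15,1.2) {\scriptsize $1$};
\node at (0.45,1.2) {\scriptsize $2$};
\node at (0.75,1.2) {\scriptsize $3$};
\node at (1.2,-0.5) {$w^3[\sigma]$};
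\end{scope}
\end{tikzpicture}
\caption{The action of the letters, and three nested copies of the frame of a word $w$.}
\label{fig:frames}
\end{figure}

\begin{lemma}
\label{lem:word}
Let $W_n$ be a uniform random word of size $n$. Then $W_n[\varnothing]$ is uniformly distributed on $\Av_n(231)$, and for all words $u$ and $v$,
\[
\lim_{n\to\infty}\PP(W_n\in u\cA^*v)=4^{-|u|-|v|},
\qquad\text{where } u\cA^*v=\{uxv: x\in\cA^*\}.
\]
\end{lemma}

\begin{proof}
Walk from the root of a tree $\sigma$ to a leaf, writing $L_\rho$ for a step to the left and $R_\rho$ for a step to the right, where $\rho$ is the tree hanging on the other side. This is a bijection between the leaves of $\sigma$ and the words $w$ with $w[\varnothing]=\sigma$. Hence each element of $\Av_n(231)$ comes from exactly $n+1$ words, which proves the first claim. In particular, there are $b_n=(n+1)\Cat_n$ words of size $n$. For $n\ge|u|+|v|$, exactly $b_{n-|u|-|v|}$ of them lie in $u\cA^*v$, and $b_{n-1}/b_n\to1/4$ by~\eqref{eq:catalan}.
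\end{proof}

From now on, we take $\sigma_n=W_n[\varnothing]$.

\subsection{The action of words on logical types}

The permutation $w[\sigma]$ consists of a copy of $\sigma$ and of $|w|$ further points, which we call the \emph{frame} of $w$. The following property is clear for letters, and extends to words by induction.
\begin{quote}
$(\ast)$ In each of the two orders, the comparison between two frame points does not depend on $\sigma$, and the comparison between a frame point $s$ and a point of $\sigma$ depends on $s$ only.
\end{quote}
Fix $k\ge1$ and put $m=2^k$.

\begin{lemma}
\label{lem:game}
Let $w$ be a word and let $\sigma,\sigma'\in\cC$.
\begin{enumerate}
\item[(a)] If $\sigma\equiv_k\sigma'$, then $w[\sigma]\equiv_k w[\sigma']$.
\item[(b)] We have $w^m[\sigma]\equiv_k w^{m+1}[\sigma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Duplicator answers a frame point by the same frame point, and follows her winning strategy on $\sigma$ and $\sigma'$ otherwise. She wins by~$(\ast)$.

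(b) The two permutations consist of $\sigma$ surrounded by $m$, respectively $m+1$, nested copies of the frame of $w$. Write $(i,s)$ for the point $s$ in the $i$-th copy, counted from the outside. Duplicator answers a point of $\sigma$ by the same point of $\sigma$. She answers $(i,s)$ by $(i',s)$, where $i'$ is her answer to $i$ in a winning strategy on the linear orders $\{1,\dots,m\}$ and $\{1,\dots,m+1\}$, given by Proposition~\ref{prop:EF}(iii). By~$(\ast)$, the comparisons between $(i,s)$ and $(i,t)$ depend only on $s$ and $t$. The comparisons of $(i,s)$ with a point $(j,t)$ such that $j>i$, or with a point of $\sigma$, depend only on $s$. Since Duplicator preserves equality and order between the indices of the copies, she wins.
\end{proof}

Let $\cT_k$ be the finite set of logical types of order $k$ of elements of $\cC$. By part (a), each word $w$ induces a map $f_w:\cT_k\to\cT_k$, and $f_{uv}=f_u\circ f_v$. Part (b) says that $f_w^{m+1}=f_w^m$.

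\begin{lemma}
\label{lem:erase}
There is a nonempty word $e$ such that $f_{exe}=f_e$ for every word $x$.
\end{lemma}

\begin{proof}
Among nonempty words, choose $e$ so that the image $I=f_e(\cT_k)$ has as few elements as possible. Let $x$ be a word and put $g=f_{ex}$. The set $g(I)=f_{exe}(\cT_k)$ is contained in $I$, so it equals $I$ by minimality. Thus $g$ permutes $I$. As $g^{m+1}=g^m$, this permutation is the identity, and so $f_{exe}=g\circ f_e=f_e$.
\end{proof}

\subsection{Proof of the logical limit law}

Let $\Psi$ be a sentence of depth at most $k$, and let $e$ be given by Lemma~\ref{lem:erase}. An \emph{occurrence} of $e$ in a word is a block of consecutive letters equal to $e$. Let $U$ be the set of words that end with $e$ and have no other occurrence of $e$. Let $V$ be the set of words that begin with $e$ and have no other occurrence of $e$. A word has at most one prefix in $U$ and at most one suffix in $V$, so the sets $u\cA^*v$, for $(u,v)\in U\times V$, are pairwise disjoint.

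Consider an infinite sequence of independent letters, each equal to $a$ with probability $4^{-|a|}$; this makes sense by~\eqref{eq:letters}. Cut it into blocks having as many letters as $e$. The blocks equal $e$ independently with probability $4^{-|e|}>0$, so $e$ almost surely occurs. The sequence then has exactly one prefix in $U$, and this prefix is $u$ with probability $4^{-|u|}$. This argument and its mirror image give
\begin{equation}
\label{eq:mass}
\sum_{u\in U}4^{-|u|}=\sum_{v\in V}4^{-|v|}=1.
\end{equation}

For $u=u'e$ in $U$ and $v=ev'$ in $V$, Lemma~\ref{lem:erase} shows that $f_{uxv}=f_{u'}\circ f_e\circ f_{v'}$ does not depend on $x$. Hence $\sigma_n\equiv_k uv[\varnothing]$ whenever $W_n\in u\cA^*v$. Define
\begin{equation}
\label{eq:limit}
p(\Psi)=\sum_{\substack{(u,v)\in U\times V\\ uv[\varnothing]\,\models\,\Psi}}4^{-|u|-|v|}.
\end{equation}
The events $W_n\in u\cA^*v$ indexed by this sum are disjoint, and each of them implies $\sigma_n\models\Psi$. Applying Lemma~\ref{lem:word} to finitely many of them, and taking the supremum over these finite families, we get
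\[
\liminf_{n\to\infty}\PP(\sigma_n\models\Psi)\ge p(\Psi).
\]
The same inequality holds for $\neg\Psi$, with the same $U$ and $V$, and $p(\neg\Psi)=1-p(\Psi)$ by~\eqref{eq:mass}. This gives $\limsup_n\PP(\sigma_n\models\Psi)\le p(\Psi)$. Therefore $\PP(\sigma_n\models\Psi)$ converges to $p(\Psi)$.

\subsection{Exponential decay}

The \emph{subtree} at a node is formed by this node and all its descendants. Thus $\rho$ is a subtree of $\sigma$ exactly when $\sigma=u[\rho]$ for some word $u$. It is known, through generating functions, that trees missing a given subtree are exponentially rare; see for instance \citet[proof of Theorem~3.1]{ES}. Here is a direct argument.

\begin{lemma}
\label{lem:rare}
Let $\rho\in\cC$ be nonempty. The probability that $\rho$ is not a subtree of $\sigma_n$ is $O(\eps^n)$ for some $\eps<1$.
\end{lemma}

\begin{proof}
Let $d_n$ be the number of trees of size $n$ without a subtree equal to $\rho$. Given such a tree $\sigma$ and a subset $S$ of its $n+1$ leaves, replace each leaf in $S$ by a copy of $\rho$. We obtain a tree $\sigma_S$ of size $n+|S|\,|\rho|$.

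In $\sigma_S$, the nodes whose subtree is $\rho$ are exactly those of $S$. Indeed, at a strict ancestor of a node of $S$ the subtree is too large, at a strict descendant it is too small, and at any other node outside $S$ it is a subtree of $\sigma$. So $\sigma_S$ determines the pair $(\sigma,S)$, and~\eqref{eq:catalan} yields
\[
d_n\,4^{-n}\big(1+4^{-|\rho|}\big)^{n+1}=\sum_{(\sigma,S)}4^{-|\sigma_S|}\le2.
\]
By~\eqref{eq:catalan} again, $(\Cat_n)^{1/n}\to4$. Hence $d_n/\Cat_n=O(\eps^n)$ for every $\eps>(1+4^{-|\rho|})^{-1}$.
\end{proof}

We keep $\Psi$ and $e$ as above and put $\rho=e[\varnothing]$, which is nonempty. Suppose that some model of $\Psi$ in $\cC$ has $\rho$ as a subtree, say $ue[\varnothing]\models\Psi$. Since $f_{uexe}=f_{ue}$ for every word $x$, we have $\sigma_n\models\Psi$ whenever $W_n\in ue\cA^*e$. Lemma~\ref{lem:word} then gives $p(\Psi)\ge4^{-|u|-2|e|}>0$.

Consequently, if $p(\Psi)=0$, no model of $\Psi$ in $\cC$ has $\rho$ as a subtree. Item~1 of Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:rare}.

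\subsection{Density of the limiting probabilities}

For a word $u$, the property of being equal to $u[\tau]$ for some $\tau\in\cC$ is expressed on $\cC$ by a first-order sentence $\Phi_u$. It says that there are $|u|$ points which compare with one another, and with every remaining point, as the frame points of $u$ do in~$(\ast)$. (The remaining points automatically avoid $231$.) By~\eqref{eq:catalan}, $p(\Phi_u)=\lim_n\Cat_{n-|u|}/\Cat_n=4^{-|u|}$.

Fix $r\ge1$ and list the words with $r$ letters as $u_1,u_2,\dots$ Put $q_0=0$ and $q_j=p(\Phi_{u_1}\vee\dots\vee\Phi_{u_j})$ for $j\ge1$. The union bound gives
\[
0\le q_j-q_{j-1}\le4^{-|u_j|}\le4^{-r}.
\]
On the other hand, the events $W_n\in u_i\cA^*$ are disjoint, and the $i$-th one implies $\sigma_n\models\Phi_{u_i}$. By Lemma~\ref{lem:word} and~\eqref{eq:letters},
\[
q_j\ge\sum_{i\le j}4^{-|u_i|}\xrightarrow[j\to\infty]{}\Big(\sum_{a\in\cA}4^{-|a|}\Big)^{r}=1.
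\]
The sequence $(q_j)$ thus starts at $0$ and tends to $1$ by steps of at most $4^{-r}$. Every point of $[0,1]$ is therefore within $4^{-r}$ of a limiting probability. As $r$ is arbitrary, item~2 holds, and the proof of Theorem~\ref{thm:main} is complete.

\end{document}
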